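\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{paralist,url,anysize}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\height}{\operatorname{height}}

\begin{document}

\title{On the dual graphs of Gorenstein arrangements:\\
a proof via Cayley--Bacharach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benedetti and Varbaro proved that if the coordinate ring of a subspace
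arrangement is Gorenstein of regularity $r$, then its dual graph is
$r$-connected. Their argument rests on liaison theory and on the
Derksen--Sidman regularity bound. We give an elementary proof, over any field,
that needs neither. A general linear section picks one point from each
subspace. If fewer than $r$ vertices separated the graph, some form of degree
$r-1$ would vanish at all of these points but one, against the
Cayley--Bacharach property.
\end{abstract}

\section{Introduction}

Let $\KK$ be a field and $S=\KK[x_1,\ldots,x_n]$. Suppose that $I\subset S$
\emph{defines a subspace arrangement}: that is, $I$ is radical and its minimal
primes $\pp_1,\ldots,\pp_s$ are generated by linear forms. Suppose also that
these primes have equal height, as they do when $S/I$ is Cohen--Macaulay. The
\textbf{dual graph} $G(I)$ has vertices $1,\ldots,s$, with $i$ adjacent to $j$
when
\[\height(\pp_i+\pp_j)=\height I+1.\]

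By a theorem of Hartshorne \cite{Ha}, this graph is connected whenever $S/I$ is
Cohen--Macaulay. Much more holds for the Stanley--Reisner ideal of a simplicial
$(r-1)$-sphere: its dual graph is $r$-connected, as shown by Balinski \cite{Ba}
for boundaries of polytopes and by Klee \cite{Kl} in general. The main result
of Benedetti and Varbaro \cite[Theorem 3.8]{BV} explains this algebraically.

\begin{mthm}[Benedetti--Varbaro; Theorem \ref{thm:main} below]
If $I$ defines a subspace arrangement and $S/I$ is a Gorenstein ring of
Castelnuovo--Mumford regularity $r$, then $G(I)$ is $r$-connected.
\end{mthm}

The proof in \cite{BV} first passes to a curve by Bertini's theorem. Schenzel's
duality for linked curves \cite{Sc} then turns the connectedness of the
surviving lines into the vanishing of a graded piece of the local cohomology of
the deleted ones. This vanishing comes from the regularity bound of Derksen and
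Sidman \cite{DS}. The later proofs we know of follow the same plan in greater
generality. Benedetti, Bolognese and Varbaro \cite{BBV} allow nonlinear
components, using a regularity bound of Caviglia in place of \cite{DS}. Varbaro
and Yu \cite{VY} extend the duality to quasi-Gorenstein rings and again apply
\cite{DS}.

Here we cut all the way down to points, one on each subspace, and look only at
values of polynomials. Suppose that a set $B$ of at most $r-1$ vertices
separates two vertices $a_1$ and $a_2$.
\begin{compactenum}[(1)]
\item Some form of degree $r-1$ is nonzero exactly at the two points indexed by
$a_1$ and $a_2$. No form of that degree is nonzero at exactly one point
(Lemma~\ref{lem:CB}).
\item Without changing its values at the points, we can make the form vanish on
the whole subspaces indexed by $B$ (Lemma \ref{lem:product}).
\item We can then replace it by zero on one side of $B$ (Lemma
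\ref{lem:split}). The resulting form is nonzero at exactly one point,
contradicting (1).
\end{compactenum}

Each lemma is proved below in a few lines. The only outside input consists of
the textbook facts on regular sequences and socles in Section
\ref{sec:facts}. There is no liaison, no local cohomology, no Bertini theorem,
and no bound on the regularity of a subarrangement.

We claim no novelty for the lemmas themselves, only for the observation that
together they prove the theorem. Lemma \ref{lem:CB} is the easy direction of
the characterization of Gorenstein sets of points by Davis, Geramita and
Orecchia \cite{DGO}. Lemma \ref{lem:product} also follows from the work of
Conca--Herzog \cite{CH} and Sidman \cite{Si} on products of ideals. Lemma
\ref{lem:split} is a form of the depth-two argument behind \cite{Ha}. There is
a parallel in polyhedral geometry: Lee \cite{Lee} derives higher connectivity
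from the uniqueness of a balanced top cycle, by restricting the cycle to one
side of a separator and completing it homologically. The counterpart of that
cycle here is the unique linear relation among the values in (1).

Section \ref{sec:background} fixes the setting and Section \ref{sec:gor} proves
the Main Theorem. The paper \cite{BV} contains a second, independent theorem,
on the diameter of canonically embedded line arrangements. Section
\ref{sec:lines} gives a short proof of that one too; there the gain over the
original is modest.

\section{Background}\label{sec:background}

\subsection{Combinatorics: Separators}

A graph is \emph{$r$-connected} if it has more than $r$ vertices and stays
connected whenever fewer than $r$ of them are deleted. (By Menger's theorem,
this agrees with the definition by disjoint paths.) A set $B$ of vertices is a
\emph{separator} with \emph{sides} $A_1,A_2$ if the remaining vertices are
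partitioned into nonempty sets $A_1$ and $A_2$ with no edge between them.

\subsection{Commutative algebra: Regular sequences and socles}\label{sec:facts}

Let $R$ be a standard graded $\KK$-algebra of dimension $d$. We use the
following facts; see \cite[Sections 2.1, 3.1, 3.2]{BH} and
\cite[Chapter 4]{Ei}.

\smallskip
\begin{compactenum}[(F1)]
\item Let $R$ be Cohen--Macaulay. Every homogeneous system of parameters is a
regular sequence, and the quotient by part of it has no embedded primes. Every
proper homogeneous ideal $\fa$ with $\dim R/\fa\le d-2$ contains a regular
sequence of length two.
\item Let $R$ be Gorenstein of regularity $r$, and let $\overline R$ be its
quotient by a linear system of parameters. Then $\overline R_j=0$ for $j>r$,
and the socle of $\overline R$ (the elements killed by all linear forms) is
$\overline R_r$, which has dimension one.
\end{compactenum}

\subsection{Reduction to points}\label{sec:points}

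From now on $I=\pp_1\cap\cdots\cap\pp_s$ is as in the introduction, $R=S/I$ and
$d=\dim R$. We assume $d\ge1$, since otherwise $R=\KK$, $r=0$ and there is
nothing to prove. We also assume that $\KK$ is infinite: a field extension
preserves the decomposition of $I$, the graph, the Gorenstein property and the
regularity.

Let $X_i\subset\KK^n$ be the $d$-dimensional subspace defined by $\pp_i$, and
write $X_A=\bigcup_{i\in A}X_i$. Then $R$ is the ring of polynomial functions
on $X_1\cup\cdots\cup X_s$. For $i\ne j$ we have $\dim(X_i\cap X_j)\le d-1$,
with equality exactly when $i$ and $j$ are adjacent.

Choose general linear forms $t_1,\ldots,t_d$. They restrict to coordinates on
each $X_i$, so they are a system of parameters of $R$. Moreover,
$t_1,\ldots,t_{d-1}$ have no nontrivial common zero on $X_i\cap X_j$ for
$i\neq j$. Set
\[J=(t_1,\ldots,t_{d-1}),\qquad t=t_d,\]
and let $z_i$ be the unique vector of $X_i$ at which $J$ vanishes and $t=1$. It
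lies on no other $X_j$. So $z_1,\ldots,z_s$ represent distinct points of
$\PP^{n-1}$, whose ideals are
\[\qq_i=\pp_i+J.\]

\section{Gorenstein arrangements and r-connectivity}\label{sec:gor}

We begin with the Cayley--Bacharach property. Let $e_1,\ldots,e_s$ be the
standard basis of $\KK^s$, and let
\[E_j=\{(f(z_1),\ldots,f(z_s)) : f\in S_j\}\subset\KK^s.\]
Multiplication by $t$ shows that $E_{j-1}\subset E_j$. Also $E_{s-1}=\KK^s$,
because each $e_i$ is attained by a product of $s-1$ linear forms.

\begin{lemma}[cf.~\cite{DGO}]\label{lem:CB}
If $R$ is Gorenstein of regularity $r$, then $E_{r-1}$ is a hyperplane of
$\KK^s$ that contains no $e_i$.
\end{lemma}

\begin{proof}
By (F1), the ideal $I+J$ has no embedded primes. Its minimal primes are the
$\qq_i$, and it agrees with $\qq_i$ after localizing at $\qq_i$, because $z_i$
lies only on $X_i$. Hence $I+J=\qq_1\cap\cdots\cap\qq_s$. So evaluation
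identifies $(R/JR)_j$ with $E_j$, and for $\overline R=R/(J,t)R$ we get
\[\overline R_j\cong E_j/E_{j-1}.\]
By (F2) the chain of the $E_j$ is constant from $j=r$ on, so $E_r=\KK^s$, and
$E_{r-1}$ is a hyperplane.

Given $i$, take the least $j$ with $e_i\in E_j$, and let $f\in (R/JR)_j$ have
value vector $e_i$. The class of $f$ in $\overline R$ is nonzero. For every
linear form $\ell$, comparing values gives $\ell f=\ell(z_i)\,tf$. So this
class lies in the socle, and $j=r$ by (F2).
\end{proof}

The second lemma is linear algebra.

\begin{lemma}[cf.~\cite{CH,Si}]\label{lem:product}
A form $g$ of degree $m\ge k$ that vanishes at $k$ distinct points
$z_1,\ldots,z_k$ of $\PP^{n-1}(\KK)$ lies in the product $\qq_1\cdots\qq_k$ of
their ideals.
\end{lemma}

\begin{proof}
Let $V=S_1$ and $V_i=\qq_i\cap V$. A product of vector spaces will mean the
span of the products of their elements. We use induction on $k$, the case $k=0$
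being trivial. For $k\geq 1$, the inductive hypothesis says that
$g\in W_1\cdots W_{m-1}V$, where $W_i=V_i$ for $i<k$ and $W_i=V$ for $i\ge k$.

Pick $u_i\in W_i$ with $u_i(z_k)\ne0$. Then $V=V_k+\KK u_i$, so
\[W_iV\;=\;W_iV_k+u_iW_i\;\subset\;W_iV_k+u_iV.\]
Applying this for $i=1,\ldots,m-1$ in turn, we obtain
\[g=g_0+u_1\cdots u_{m-1}\,\ell,\qquad\text{with }
g_0\in W_1\cdots W_{m-1}V_k\text{ and }\ell\in V.\]
Evaluation at $z_k$ shows that $\ell\in V_k$. Thus
$g\in W_1\cdots W_{m-1}V_k\subset\qq_1\cdots\qq_k$.
\end{proof}

The third lemma is where the graph enters.

\begin{lemma}[cf.~\cite{Ha}]\label{lem:split}
Let $R$ be Cohen--Macaulay, and let $B$ be a separator of $G(I)$ with sides
$A_1,A_2$. If $g\in R_m$ vanishes on $X_B$, then some $g'\in R_m$ equals $g$ on
$X_{A_1}$ and vanishes on $X_{A_2}\cup X_B$.
\end{lemma}

\begin{proof}
Let $\fa_1,\fa_2\subset R$ be the ideals of $X_{A_1}$ and $X_{A_2}$. No edge
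joins the two sides, so $\dim R/(\fa_1+\fa_2)\le d-2$. By (F1), there is a
regular sequence $v,w$ in $\fa_1+\fa_2$. Choose $v',w'\in\fa_2$ with
$v-v',\,w-w'\in\fa_1$. Then
\[w\,v'g=v\,w'g,\]
because both sides equal $vwg$ on $X_{A_1}$ and vanish on $X_{A_2}\cup X_B$.
Since $w$ is regular modulo $v$, we have $v'g=vg'$ for some $g'\in R$.

Being a nonzerodivisor of $R$, the element $v$ is nonzero in each domain
$S/\pp_i$ and can be cancelled there. This gives $g'=g$ on $X_{A_1}$ and $g'=0$
on $X_{A_2}\cup X_B$. As the $\pp_i$ are homogeneous, the same holds for the
degree-$m$ component of $g'$.
\end{proof}

\begin{theorem}[Benedetti--Varbaro]\label{thm:main}
If $I$ defines a subspace arrangement and $S/I$ is Gorenstein of regularity
$r$, then $G(I)$ is $r$-connected.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:CB} we have $E_{r-1}\ne\KK^s=E_{s-1}$, so $s>r$. Suppose that
$B$ is a separator with $|B|\le r-1$ and sides $A_1,A_2$. Pick $a_1\in A_1$ and
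$a_2\in A_2$.

The hyperplane $E_{r-1}$ contains a nonzero combination of $e_{a_1}$ and
$e_{a_2}$, and by Lemma \ref{lem:CB} neither coefficient is zero. So there is a
form $g$ of degree $r-1$ that is nonzero at $z_{a_1}$ and $z_{a_2}$ and
vanishes at every other $z_i$. By Lemma \ref{lem:product},
\[g\;\in\;\prod_{b\in B}(\pp_b+J)\;\subset\;J+\prod_{b\in B}\pp_b.\]
Subtracting a form of $J$ does not change the values at the $z_i$, so we may
assume that $g$ vanishes on $X_B$. Lemma \ref{lem:split} now gives a form of
degree $r-1$ that is nonzero at $z_{a_1}$ and vanishes at every other $z_i$.
Hence $e_{a_1}\in E_{r-1}$, which contradicts Lemma \ref{lem:CB}.
\end{proof}

\begin{remark}
Beyond Cohen--Macaulayness, the proof uses only the conclusion of Lemma
\ref{lem:CB}. So a Cohen--Macaulay arrangement has an $r$-connected dual graph
whenever the values of forms of degree $r-1$ at $z_1,\ldots,z_s$ satisfy
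exactly one linear relation, up to scalars, and this relation involves every
point.
\end{remark}

\begin{example}
Let $I=(x_1y_1,\ldots,x_ry_r)\subset\KK[x_1,\ldots,x_r,y_1,\ldots,y_r]$, so
that $S/I$ is Gorenstein of regularity $r$. Cutting with the equations
$x_i+y_i=1$ gives the points $\varepsilon\in\{0,1\}^r$ in the $x$-coordinates.
The hyperplane $E_{r-1}$ is given by the identity
\[\sum_{\varepsilon\in\{0,1\}^r}(-1)^{\varepsilon_1+\cdots+\varepsilon_r}
f(\varepsilon)=0\qquad(\deg f\le r-1).\]
The dual graph is the graph of the $r$-cube, whose vertices have $r$ neighbors
each. As noted in \cite{BV}, Theorem \ref{thm:main} is therefore sharp.
\end{example}

\section{Canonical line arrangements and diameter}\label{sec:lines}

This section is independent of the previous ones. Let $C$ be a connected union
of $s$ projective lines, no three through one point. (Connectedness is implicit
in \cite{BV}; without it the diameter is infinite.) The $m$ edges of its dual
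graph $G$ correspond to the nodes of $C$. We call $C\subset\PP^N$
\emph{canonically embedded} if it is embedded by the complete linear system of
its dualizing sheaf $\omega_C$.

We recall the standard description of this sheaf on a nodal curve
\cite[Section 3.A]{HM}. A global section consists of a rational differential on
each line, with at most simple poles at the nodes and no other poles, such that
the two residues at each node are opposite. The section vanishes at a node
exactly when these residues are zero. On $\PP^1$ such a differential is
determined by its residues, whose only constraint is to sum to zero. So, as in
Bayer--Eisenbud \cite{BE}, once $G$ is oriented, $H^0(\omega_C)$ is the space
of $\KK$-valued flows on $G$. This space has dimension $m-s+1$.

Like \cite{BV}, we first show that $G$ is $3$-edge-connected. A single count
then replaces the use of Menger's theorem and the separate treatment of
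trivalent graphs.

\begin{theorem}[Benedetti--Varbaro]
If $C\subset\PP^N$ as above is canonically embedded, then
$\diam G\le\codim_{\PP^N}C$.
\end{theorem}

\begin{proof}
We have $N=m-s$, so we must show that $D=\diam G$ is less than $m-s$. Note that
$s\ge2$, since a single line has no canonical embedding.

Call \emph{cut} the set of edges leaving a nonempty proper set of vertices.
Cuts are nonempty, and the net flow across a cut is zero. If a cut had one
edge, every hyperplane would contain the corresponding node. If it had two,
every hyperplane through one of the two nodes would contain the other. So every
cut has at least three edges. In particular all degrees are at least three, and
$3s\le2m$.

Let $v$ be a vertex at distance $D$ from some other vertex. Let $F_j$ be the
set of edges whose ends are at distances $j-1$ and $j$ from $v$. The cuts
$F_1,\ldots,F_D$ are disjoint, so $m\ge3D$. If $m=3D$, they contain all the
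edges and have three edges each. Then $v$ has three neighbors, each of which
lies on at least two edges of $F_2$. This gives $|F_2|\ge6$, a contradiction.
Hence $D<m/3\le m-s$.
\end{proof}

\begin{thebibliography}{DGO85}
\small

\bibitem[Bal61]{Ba}
M. L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space},
Pacific J. Math. 11, pp. 431--434, 1961.

\bibitem[BE91]{BE}
D. Bayer, D. Eisenbud, \emph{Graph curves}, Adv. Math. 86, pp. 1--40, 1991.

\bibitem[BBV17]{BBV}
B. Benedetti, B. Bolognese, M. Varbaro, \emph{Regulating Hartshorne's
connectedness theorem}, J. Algebraic Combin. 46, 2017. arXiv:1506.06277.

\bibitem[BV15]{BV}
B. Benedetti, M. Varbaro, \emph{On the dual graphs of Cohen--Macaulay
algebras}, Int. Math. Res. Not. IMRN, 2015. arXiv:1403.3241.

\bibitem[BH93]{BH}
W. Bruns, J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press,
1993.

\bibitem[CH03]{CH}
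A. Conca, J. Herzog, \emph{Castelnuovo--Mumford regularity of products of
ideals}, Collect. Math. 54, pp. 137--152, 2003.

\bibitem[DGO85]{DGO}
E. D. Davis, A. V. Geramita, F. Orecchia, \emph{Gorenstein algebras and the
Cayley--Bacharach theorem}, Proc. Amer. Math. Soc. 93, pp. 593--597, 1985.

\bibitem[DS02]{DS}
H. Derksen, J. Sidman, \emph{A sharp bound for the Castelnuovo--Mumford
regularity of subspace arrangements}, Adv. Math. 172, pp. 151--157, 2002.

\bibitem[Eis05]{Ei}
D. Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Mathematics
229, Springer, 2005.

\bibitem[HM98]{HM}
J. Harris, I. Morrison, \emph{Moduli of Curves}, Graduate Texts in Mathematics
187, Springer, 1998.

\bibitem[Har62]{Ha}
R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math.
84, pp. 497--508, 1962.

\bibitem[Kle75]{Kl}
V. Klee, \emph{A $d$-pseudomanifold with $f_0$ vertices has at least
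$df_0-(d-1)(d+2)$ $d$-simplices}, Houston J. Math. 1, 1975.

\bibitem[Lee26]{Lee}
K. Lee, \emph{Uniquely balanced polyhedral complexes are highly connected},
arXiv:2611.19866, 2026.

\bibitem[Sch82]{Sc}
P. Schenzel, \emph{Notes on liaison and duality}, J. Math. Kyoto Univ. 22,
pp. 485--498, 1982.

\bibitem[Sid02]{Si}
J. Sidman, \emph{On the Castelnuovo--Mumford regularity of products of ideal
sheaves}, Adv. Geom. 2, pp. 219--229, 2002.

\bibitem[VY22]{VY}
M. Varbaro, H. Yu, \emph{Lefschetz duality for local cohomology},
arXiv:2208.11504, 2022.

\end{thebibliography}
\end{document}
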